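\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pt}{\tilde{\pi}_{0}}
\newcommand{\Pc}{\Pi_{\chi}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}

\title{Scalar Field Cosmology with General Potentials from Interacting Group Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the cosmology of group field theory (GFT) condensates coupled to a massless clock and a self-interacting scalar field, without expanding in the GFT interactions. An earlier perturbative analysis found an induced scalar mass, and could match the classical equations only for special potentials or with a running gravitational coupling. We remove these restrictions by letting the matter momentum on which the condensate is peaked evolve. The truncated mean-field equations are closed by imposing conservation of the GFT energy and the velocity--momentum relation of the free theory. Pseudotensorial interactions of order six then give the Klein--Gordon equation exactly, and the Friedmann equation up to explicit terms suppressed by the inverse number of quanta. This holds with constant $G$, for every $C^2$ potential of at most exponential growth. For non-negative potentials and non-zero $\mathrm{U}(1)$ charge, every solution bounces exactly once and is causally geodesically complete. For pseudosimplicial interactions we obtain closed equations, and we bound their deviation from classical cosmology when the condensate phase is locked. Finally, independently of our closure, we show that the induced mass cancels to all orders.
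}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:introduction}

The standard cosmological model fits most observations with a handful of parameters \cite{Planck}, but it explains neither of the two periods of accelerated expansion that the data point to. The simplest accounts of inflation \cite{PlanckInflation}, and of the evolving dark energy suggested by recent surveys \cite{DESI}, rely on a scalar field whose potential dominates the energy density. A theory of quantum gravity that aims to complete these accounts should be able to describe such a field, together with its backreaction on the geometry.

This is a demanding test for background-independent approaches, where spacetime has to be recovered from collective behavior and evolution has to be defined relative to a physical clock. Group field theories (GFTs) \cite{Freidel,OritiReview} offer a setting in which both steps can be taken. Their condensate states describe homogeneous geometries \cite{GOS}. With massless free scalar fields as matter, the mean-field dynamics gives the Friedmann equations at large volume and a bounce at small volume \cite{OSW,MO1,MO2}.

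A potential is harder to include, because it enters through the GFT interaction kernel \cite{LOZ}. Most work on interactions concerns kernels that do not depend on the matter field. In that case interactions of order six produce a cosmological constant \cite{dCPS}, and a second mode or the condensate phase makes this dark energy dynamical \cite{OP,MLO,GO}. Quartic interactions add a dust-like term \cite{dCPS,CGOP}. Matter dynamics has recently been followed through the bounce, but for a massless field and with GFT interactions neglected \cite{DGLO}.

To our knowledge, the only derivation of joint matter and geometry equations with a non-trivial potential is that of Ladst\"atter and Marchetti \cite{LM}. They worked at late times and to first order in the interactions, so that the potential energy is a small correction to the kinetic energy. For pseudotensorial interactions they found that the emergent cosmological constant comes with a scalar mass. They also found that only the potential $U\propto\exp(-12\pi G\psi^2)$ is compatible with both classical equations, unless $G$ runs. Similar restrictions appeared for pseudosimplicial interactions. The potential-dominated regime was left open.

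In this work we treat the same two classes of models at arbitrary interaction strength. Our starting point is that the states of \cite{LM} are peaked on a \emph{fixed} matter momentum, although a potential makes this momentum change. Keeping it fixed while the field rolls violates the conservation of the GFT energy, the Noether charge of clock translations. We therefore let the peak move, and require this charge to be conserved. We measure the scalar field by its intensive average, as is done for the clock, and keep the relation between velocity and momentum of the free theory. These conditions define a truncation of the mean-field equations. No equation of the interacting classical theory is used as an input.

In the pseudotensorial case, we show that the resulting system consists of the Klein--Gordon equation and a quantum-corrected Friedmann equation, and that the \emph{same} potential appears in both. There is no compatibility condition, no induced mass and no running of $G$. We give the kernel that realizes a prescribed potential, show that the effective couplings are unique, and prove that the solutions are non-singular for non-negative potentials. In the pseudosimplicial case, the potential is multiplied by a function of the condensate phase. We prove that the classical dynamics is recovered, with a quadratically small error, when this phase is close to its locked value.

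Two further results do not rely on our closure conditions. First, using the states and the observable of \cite{LM}, we show that the induced mass is cancelled to all orders by a contribution of the phase that was neglected there. Second, in a purely variational truncation, any monotonic classical history with any potential is an exact solution for suitable kernels.

The paper is organized as follows. Sec.\ \ref{sec:review} introduces the models and the states. In Sec.\ \ref{sec:meanfield} we derive the mean-field equations and their conservation laws, and in Sec.\ \ref{sec:averages} we compute the observables. Sec.\ \ref{sec:cosmology} contains the comparison with classical cosmology, and Sec.\ \ref{sec:conclusion} our conclusions. The cancellation of the mass is shown in Appendix \ref{a:mass}, and the proofs of the global statements are given in Appendix \ref{a:global}.

\section{The GFT framework}\label{sec:review}

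We consider a complex field $\varphi(\vec g,\chi,\psi)$ on $\mathrm{SU}(2)^4\times\mathbb{R}^2$, invariant under the diagonal right action of $\mathrm{SU}(2)$. Its quanta are tetrahedra carrying the values of a massless free scalar $\chi$, which serves as the clock, and of a self-interacting scalar $\psi$. We restrict to isotropic tetrahedra, labelled by one spin $j$, and set $\hbar=1$.

\subsection{The GFT action}

The action is that of \cite{LOZ,LM}. Its kinetic kernel depends on the scalar fields only through $(\chi-\chi')^2$ and $(\psi-\psi')^2$. Its interactions are local in $\chi$ and $\psi$, with a kernel that may depend on $\psi$ but not on $\chi$. Clock translations are therefore an exact symmetry. In the terminology of \cite{dCPS,LM}, an interaction of order $l+1$ is \emph{pseudotensorial} if it contains equal numbers of $\varphi$ and $\bar\varphi$. It is \emph{pseudosimplicial} if it is a monomial in $\varphi$ plus its complex conjugate.

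\subsection{Coherent peaked states}

We use coherent states, $\hat\varphi_j(\chi,\psi)|\sigma\rangle=\sigma_j(\chi,\psi)|\sigma\rangle$, in which a single spin is excited, and we drop the label $j$. Following \cite{MO1,MO2}, the wavefunction is a product of peaking functions and a reduced wavefunction $\ts$:
\begin{equation}\label{eq:state}
\sigma(\chi,\psi)=\eta_\epsilon(\chi-\chi_0,\pi_0)\,f_{\psi_0,k}(\psi)\,\ts(\chi)\,,\qquad
f_{\psi_0,k}(\psi)=g(\psi-\psi_0)\,\ee^{\ii k(\psi-\psi_0)}\,.
\end{equation}
Here $\eta_\epsilon$ is the usual narrow Gaussian around the clock reading $\chi_0$, with phase $\exp[-\ii\pi_0(\chi-\chi_0)]$. The packet $f_{\psi_0,k}$ has mean field value $\psi_0$ and mean momentum $k$. Both labels already appear in Appendix A of \cite{LM}, where $k$ is called $\pi_{\psi0}$, but they are held fixed there. The profile $g$ is real, even and normalized. Its shape only affects the map between microscopic and effective couplings. For explicit formulas we take
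\begin{equation}\label{eq:profile}
g(x)=\sqrt{\nu}\,\ee^{-\nu|x|}\,,
\end{equation}
for which the momentum $\hat\pi=-\ii\partial_\psi$ has variance $\nu^2$.

In this formalism each clock reading is described by a different state. We call a \emph{history} a family of states \eqref{eq:state} that share one reduced wavefunction $\ts$ and whose labels lie on a curve $\chi_0\mapsto(\psi_0(\chi_0),k(\chi_0))$. Within each state the labels are constants, so the $\chi$-derivatives in the kinetic term do not act on them.

\section{Mean-field equations}\label{sec:meanfield}

The dynamics follows from the Schwinger--Dyson equation $\langle\sigma|\delta S/\delta\hat\varphi^\dagger|\sigma\rangle=0$, evaluated at $\chi=\chi_0$. Write $\sigma=\eta_\epsilon F$. The peaking in $\chi$ is used in \cite{MO1,MO2,LM} to truncate the kinetic term at second order in clock derivatives. In the $\psi$-representation the result is
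\begin{equation}\label{eq:pde}
F''-2\ii\pt F'-E^2(\hat\pi)F=
\begin{cases}
\sum_l\omega_l(\psi)\,|F|^{l-1}F\,, &\text{pseudotensorial}\,,\\[2pt]
\omega_l(\psi)\,\bar F^{\,l}\,, &\text{pseudosimplicial}\,.
\end{cases}
\end{equation}
A prime denotes a clock derivative, $\pt=\pi_0/(\epsilon\pi_0^2-1)$, and the finite sum runs over odd $l\ge3$. The real functions $E^2$ and $\omega_l$ are determined by the kinetic and interaction kernels. The coefficient of $F''$ has been taken independent of $\hat\pi$ and absorbed in $\omega_l$. We also define $\mu^2\equiv E^2-\pt^2$.

\paragraph{Projected equations.}
Peaked states do not solve \eqref{eq:pde} for all $\psi$. In \cite{LM} one complex component of it is imposed, namely the Fourier component at the peak. We also impose one complex component, the one along the packet. We set $F=\ts f_{\psi_0,k}$, multiply by $\bar f_{\psi_0,k}$ and integrate over $\psi$. This introduces the effective couplings
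\begin{equation}\label{eq:couplings}
M(k)\equiv\langle f_{\psi_0,k},\mu^2(\hat\pi)f_{\psi_0,k}\rangle\,,\qquad
w_l(\psi_0)\equiv\int\diff x\,g(x)^{l+1}\,\omega_l(\psi_0+x)\,.
\end{equation}
The first does not depend on $\psi_0$, because the kinetic kernel is translation invariant.

\paragraph{The GFT energy.}
Multiply \eqref{eq:pde} by $\bar F'$, integrate over $\psi$ and take the real part. This shows that every solution of the unprojected pseudotensorial equation conserves
\begin{equation}\label{eq:noether}
\En_0=\int\diff\psi\left[|F'|^2-\bar FE^2(\hat\pi)F-\sum_l\frac{2\,\omega_l}{l+1}|F|^{l+1}\right],
\end{equation}
however the kernels depend on $\psi$. In the pseudosimplicial case $|F|^{l+1}$ is replaced by $\mathrm{Re}\,F^{l+1}$. This is the GFT energy of \cite{OSW}. We now evaluate the projected equations and $\En_0$ along a history, writing $\ts=\rho\,\ee^{\ii\theta}$.

\subsection{Pseudotensorial interactions}

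The projected equation is $\ts''-2\ii\pt\ts'-(M+\pt^2)\ts=\sum_lw_l|\ts|^{l-1}\ts$. After multiplication by $\ee^{-\ii\theta}$, its imaginary part states that the $\mathrm{U}(1)$ charge $Q\equiv\rho^2(\theta'-\pt)$ is constant. Its real part is
\begin{equation}\label{eq:modulus}
\rho''=\frac{Q^2}{\rho^3}+M(k)\,\rho+\sum_lw_l(\psi_0)\,\rho^l\,.
\end{equation}
Evaluating \eqref{eq:noether} on the state at $\chi_0$ gives $\En_0=\En+2\pt Q$, where
\begin{equation}\label{eq:energy}
\En=\rho'^2+\frac{Q^2}{\rho^2}-M(k)\,\rho^2-\sum_l\frac{2\,w_l(\psi_0)}{l+1}\rho^{l+1}\,.
\end{equation}
When we differentiate \eqref{eq:energy} along the history, the terms proportional to $\rho'$ cancel by \eqref{eq:modulus}. What remains is
\begin{equation}\label{eq:balance}
\En'=-\rho^2\left[\frac{\diff M}{\diff k}\,k'+\sum_l\frac{2\rho^{l-1}}{l+1}\frac{\diff w_l}{\diff\psi_0}\,\psi_0'\right].
\end{equation}
Thus the projected equation does not conserve the GFT energy by itself. In particular, if the field rolls on a non-constant kernel while $k$ is kept fixed, then $\En'\neq0$ already at first order in the interactions.

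\subsection{Pseudosimplicial interactions}

We take $l=5$, the order singled out in \cite{LM}. The projected interaction is now $\bar{\ts}^5\int\diff x\,g(x)^6\,\omega_5(\psi_0+x)\,\ee^{-6\ii kx}$. The exponential drops out for narrow packets (Assumption A4 below), and the integral reduces to $w_5(\psi_0)$. The real and imaginary parts are then
\begin{subequations}\label{eq:simplicial}
\begin{align}
\rho''&=\left[(\theta'-\pt)^2+M\right]\rho+w_5\,\rho^5\cos6\theta\,,\\
\rho\,\theta''+2\rho'(\theta'-\pt)&=-w_5\,\rho^5\sin6\theta\,.\label{eq:simplicialphase}
\end{align}
\end{subequations}
The GFT energy and its derivative along a history are
\begin{subequations}
\begin{align}
\En_0&=\rho'^2+\rho^2\theta'^2-(M+\pt^2)\rho^2-\tfrac13w_5\,\rho^6\cos6\theta\,,\label{eq:simplicialenergy}\\
\En_0'&=-\rho^2\left[\frac{\diff M}{\diff k}\,k'+\frac{\rho^4}{3}\cos6\theta\,\frac{\diff w_5}{\diff\psi_0}\,\psi_0'\right].\label{eq:simplicialbalance}
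\end{align}
\end{subequations}

\section{Averages of observables}\label{sec:averages}

\paragraph{Volume.}
To leading order in the width of the clock peaking \cite{MO1}, the number and volume operators have averages
\begin{equation}
N=\rho^2(\chi_0)\,,\qquad V=v\,\rho^2(\chi_0)\,,
\end{equation}
where $v$ is the volume of one tetrahedron.

\paragraph{Matter.}
The one-body operators $\hat\Psi=\int\psi\,\hat\varphi^\dagger\hat\varphi$ and $\hat\Pi_\psi=\int\hat\varphi^\dagger\hat\pi\hat\varphi$ are extensive, whereas a scalar field is intensive. We divide by $N$, as is done to define the clock reading in \cite{MO1} (see \cite{MWE} for an intensive operator). Since $g$ is real and even,
\begin{equation}\label{eq:intensive}
\langle\hat\Psi\rangle/N=\psi_0\,,\qquad\langle\hat\Pi_\psi\rangle/N=k\,.
\end{equation}
In the sector with $n$ quanta, $\hat\Psi/n$ is the mean of $n$ independent variables and has variance $1/(2\nu^2n)$. The collective field is therefore sharp at large $N$, whatever the width of the packet. From now on we write $\psi$ and $\chi$ for $\psi_0$ and $\chi_0$.

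In \cite{MO2,LM,DGLO} the field is instead identified with the part of $\langle\hat\Psi\rangle$ that remains after extensive terms are discarded. We return to that observable in Appendix \ref{a:mass}.

\section{Emergent scalar field cosmology}\label{sec:cosmology}

Consider a classical flat universe containing the clock, with conserved momentum $\Pc>0$, and a scalar field with potential $U(\psi)$. A cosmological constant is included as an additive constant in $U$. With $\chi$ as time, the Friedmann, Klein--Gordon and Raychaudhuri equations are\footnote{We use the canonical kinetic energy $\frac12\dot\chi^2+\frac12\dot\psi^2$. This is why \eqref{eq:dictionary} contains $3\pi G$ where \cite{LM} has $6\pi G$.}
\begin{subequations}\label{eq:classical}
\begin{align}
\left(\frac{V'}{3V}\right)^2&=\frac{4\pi G}{3}\left(1+\psi'^2+\frac{2V^2}{\Pc^2}U\right),\label{eq:clF}\\
\psi''&=-\frac{V^2}{\Pc^2}\,U_{,\psi}\,,\label{eq:clKG}\\
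(\ln V)''&=24\pi G\,\frac{V^2}{\Pc^2}\,U\,.\label{eq:clR}
\end{align}
\end{subequations}
Proper time is given by $\diff t=V\diff\chi/\Pc$. We denote $t$-derivatives by dots and set $H=\dot V/(3V)$. We compare the GFT dynamics with \eqref{eq:classical} under the following assumptions.

\begin{description}
\item[A1] A single spin is excited, and the projected equations of Sec.\ \ref{sec:meanfield} hold along the history.

\item[A2] We keep the two relations that match the \emph{free} theory to general relativity \cite{MO2,LM}:
\begin{equation}\label{eq:dictionary}
\psi'=\frac{k}{\Pc}\,,\qquad M(k)=3\pi G\left(1+\frac{k^2}{\Pc^2}\right).
\end{equation}
In \cite{LM} the constant $\Pc$ is identified with $\pt$; its value plays no role here. The second relation is a choice of kinetic kernel, $\mu^2(\hat\pi)=3\pi G[1+(\hat\pi^2-\nu^2)/\Pc^2]$. We assume that interactions do not alter the first. In the pseudotensorial case this is natural, because the interaction is invariant under $\varphi\to\ee^{\ii\alpha\psi}\varphi$ and so commutes with $\hat\Psi$. Appendix \ref{a:mass} gives an all-orders check for constant kernels.

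\item[A3] All states of a history have the same GFT energy, and $k'$ is a continuous function of $(\ts,\ts',\psi,k)$. The first requirement restores an exact conservation law of \eqref{eq:pde}. The second only serves to continue the evolution through $k=0$.

\item[A4] For pseudosimplicial interactions only, we take the limit of narrow packets, $\nu\to\infty$, at fixed $k$ and fixed effective couplings \eqref{eq:couplings}.
\end{description}

Assumption A3 replaces the condition $k'=0$ of \cite{LM}. Unlike \cite{LM}, we do not assume weak interactions, late times or a slowly varying potential, and we do not evaluate the kernel on the free solution.

\subsection{Pseudotensorial interactions}\label{sec:PT}

It is convenient to collect the couplings in the function
\begin{equation}\label{eq:W}
\W(V,\psi)\equiv\sum_lU_l(\psi)\left(\frac Vv\right)^{\frac{l-5}{2}},\qquad
U_l\equiv\frac{\Pc^2\,w_l}{3\pi G\,(l+1)\,v^2}\,,
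\end{equation}
so that $\sum_l2w_l\rho^{l-1}/(l+1)=6\pi G\,V^2\W/\Pc^2$.

\paragraph{Volume dynamics.}
We solve \eqref{eq:energy} for $\rho'^2$ and use \eqref{eq:dictionary} and $V'/V=2\rho'/\rho$. This gives
\begin{equation}\label{eq:friedmann}
\left(\frac{V'}{3V}\right)^2=\frac{4\pi G}{3}\left(1+\psi'^2+\frac{2V^2}{\Pc^2}\W\right)+\frac49\left(\frac{\En}{N}-\frac{Q^2}{N^2}\right),
\end{equation}
where $\En$ is constant by A3. The last two terms have the same form as in the free theory \cite{OSW}.

\paragraph{Matter dynamics.}
By \eqref{eq:dictionary} we have $(\diff M/\diff k)\,k'=6\pi G\,\psi'\psi''$. The balance law \eqref{eq:balance} therefore reads
\begin{equation}\label{eq:bianchi}
\En'=-6\pi G\,\rho^2\,\psi'\left(\psi''+\frac{V^2}{\Pc^2}\frac{\partial\W}{\partial\psi}\right).
\end{equation}
By A3 the bracket vanishes whenever $k\neq0$, and by continuity it also vanishes at $k=0$. Hence
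\begin{equation}\label{eq:KG}
\psi''+\frac{V^2}{\Pc^2}\frac{\partial\W}{\partial\psi}=0\,.
\end{equation}
Conversely, \eqref{eq:KG} implies A3. Equations \eqref{eq:modulus} and \eqref{eq:KG} form a closed system, in which the function $\W$ that sources the geometry also drives the field. The conservation of $\En$ plays the role that the contracted Bianchi identity has in classical cosmology.

The term $l=5$ in \eqref{eq:W} is a scalar potential. Its constant part is a cosmological constant, and it drops out of \eqref{eq:KG}, so no mass is induced. The term $l=3$ is dust with a $\psi$-dependent mass, which extends the dust-like term of \cite{dCPS,CGOP} to the background equations of coupled quintessence \cite{Amendola}.

\paragraph{Matching conditions.}
Take any solution of \eqref{eq:classical} and set $\rho=\sqrt{V/v}$ and $k=\Pc\psi'$. Since $\rho''/\rho=\frac12(\ln V)''+\frac14(V'/V)^2$, equations \eqref{eq:clF} and \eqref{eq:clR} give\footnote{Rewritings of scalar field cosmology as an equation for a power of the scale factor are well known, see e.g.\ \cite{HL}.}
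\begin{equation}\label{eq:classicalrho}
\rho''=3\pi G\left(1+\frac{k^2}{\Pc^2}\right)\rho+\frac{18\pi G\,v^2}{\Pc^2}\,U(\psi)\,\rho^5\,.
\end{equation}
This is \eqref{eq:modulus} with $Q=0$, with $M$ as in \eqref{eq:dictionary}, and with
\begin{equation}\label{eq:matching}
w_5=\frac{18\pi G\,v^2}{\Pc^2}\,U\,,\qquad w_l=0\quad\text{for }l\neq5\,.
\end{equation}
Moreover, \eqref{eq:clF} is the statement $\En=0$. Every classical solution is therefore a history. In the other direction, a history with couplings \eqref{eq:matching} and $Q=\En=0$ satisfies \eqref{eq:clF} and \eqref{eq:clKG} by \eqref{eq:friedmann} and \eqref{eq:KG}, and then \eqref{eq:clR} by \eqref{eq:modulus}.

These couplings are the only possible ones. Suppose that the classical solutions through an open set of data $(\rho,\psi,k)$ solve \eqref{eq:modulus} with $Q=0$, for some functions $M$ and $w_l$. The right-hand sides of \eqref{eq:modulus} and \eqref{eq:classicalrho} are polynomials in $\rho$ that agree on this set, so their coefficients agree. The coefficient in \eqref{eq:matching} is the one obtained at first order from the volume equation in \cite{LM}. We see that it receives no corrections.

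It remains to find a kernel $\omega_5$ that gives \eqref{eq:matching}. For the profile \eqref{eq:profile} we have $g^6=(\nu^2/3)\,\mathcal G$, where $\mathcal G(x)=3\nu\,\ee^{-6\nu|x|}$ satisfies $[1-\partial_x^2/(36\nu^2)]\mathcal G=\delta$. Two integrations by parts in \eqref{eq:couplings} then show that we can take
\begin{equation}\label{eq:kernel}
\omega_5(\psi)=\frac{54\pi G\,v^2}{\nu^2\,\Pc^2}\left(U-\frac{U_{,\psi\psi}}{36\nu^2}\right).
\end{equation}
This requires only that $U$ be $C^2$, and that $U$ and its first two derivatives be $\mathcal O(\ee^{c|\psi|})$ for some $c<6\nu$. We call such potentials admissible. Since $\nu$ is free, they include all polynomial, exponential and cosine potentials, as well as the Starobinsky potential \cite{Starobinsky}. We have thus obtained our main result.

\begin{quote}
\emph{Assume A1--A3. For every admissible potential $U$, the order-six pseudotensorial kernel \eqref{eq:kernel} yields the classical Klein--Gordon equation \eqref{eq:clKG} and the Friedmann equation \eqref{eq:friedmann} with $\W=U$. This holds with constant $G$, at any volume and any interaction strength. The volume and field of the histories with $Q=\En=0$ are exactly the solutions of the classical equations \eqref{eq:classical}.}
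\end{quote}

\paragraph{Bounce and classical limit.}
Let $\varrho=\frac12\dot\chi^2+\frac12\dot\psi^2+U$ be the total energy density, with $\dot\chi=\Pc/V$. In proper time the equations become
\begin{equation}\label{eq:proper}
H^2=\frac{8\pi G}{3}\varrho+\frac{4\Pc^2}{9}\left(\frac{v\,\En}{V^3}-\frac{v^2Q^2}{V^4}\right),\qquad
\ddot\psi+3H\dot\psi+U_{,\psi}=0\,.
\end{equation}
If $U\ge0$, then $\varrho\ge\Pc^2/(2V^2)$, and so
\begin{equation}\label{eq:error}
\left|\frac{3H^2}{8\pi G\varrho}-1\right|\le\frac{1}{3\pi G}\left(\frac{|\En|}{N}+\frac{Q^2}{N^2}\right).
\end{equation}
This bound does not involve the potential. The classical limit is reached at large $N$ also when $U$ dominates, as it does during inflation. At small $N$ the corrections remove the singularity. We prove the following in Appendix \ref{a:bounce}.

\begin{quote}
\emph{If $U\ge0$ and $Q\neq0$, every history exists for all proper times and has exactly one bounce. The energy density is largest at the bounce, and the spacetime is timelike and null geodesically complete.}
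\end{quote}

\subsection{Pseudosimplicial interactions}\label{sec:PS}

We now use A1--A4, with $w_5$ related to $U$ as in \eqref{eq:matching}.

\paragraph{Volume dynamics.}
Solving \eqref{eq:simplicialenergy} for $\rho'^2$ and using $H=\frac23\dot\chi\,\rho'/\rho$, we find
\begin{equation}\label{eq:PSF}
H^2=\frac{8\pi G}{3}\left(\frac{\dot\chi^2}{2}+\frac{\dot\psi^2}{2}+U\cos6\theta\right)+\frac49\left(\pt^2\dot\chi^2-\dot\theta^2+\frac{v\,\En_0}{\Pc}\dot\chi^3\right).
\end{equation}

\paragraph{Matter and phase dynamics.}
We apply to \eqref{eq:simplicialbalance} the argument that led to \eqref{eq:KG}. We then convert the result and \eqref{eq:simplicialphase} to proper time, using $z''=(\ddot z+3H\dot z)/\dot\chi^2$ for any function $z$. Together with the clock equation, this gives
\begin{subequations}\label{eq:PSsystem}
\begin{align}
\ddot\psi+3H\dot\psi+U_{,\psi}\cos6\theta&=0\,,\\
\ddot\theta+6H\dot\theta+18\pi G\,U\sin6\theta&=3\pt H\dot\chi\,,\\
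\ddot\chi+3H\dot\chi&=0\,.
\end{align}
\end{subequations}
Again both sectors see the same potential, now $U\cos6\theta$, and $U$ is unconstrained. For weak interactions and large $N$ we have $\theta'\simeq\pt$. The potential is then modulated periodically in $\chi$, with the frequency $6\pt$ found in \cite{LM}.

\paragraph{Phase locking.}
The modulation need not survive when the potential dominates. The system \eqref{eq:PSF}--\eqref{eq:PSsystem} is regular at $\dot\chi=0$, which is the limit of infinite volume. The set $\theta=\dot\theta=\dot\chi=0$ is invariant, and on it the equations are those of a classical universe containing only $\psi$. In Appendix \ref{a:locking} we prove that nearby histories follow the classical ones.

\begin{quote}
\emph{Let $U$ be $C^2$, fix $\En_0$, and let $\psi_{\rm cl}(t)$ be a classical single-field solution with $H_{\rm cl}>0$ on $[0,T]$. There are constants $C,\delta_0>0$ with the following property. Any expanding history with the same initial $(\psi,\dot\psi)$, and with $|\theta|+|\dot\theta|+\dot\chi\le\delta\le\delta_0$ at $t=0$ (in Planck units), satisfies}
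\begin{equation}\label{eq:locking}
|\psi-\psi_{\rm cl}|+|\dot\psi-\dot\psi_{\rm cl}|+|H-H_{\rm cl}|\le C\delta^2\qquad\text{on }[0,T]\,.
\end{equation}
\emph{If the classical solution settles in a non-degenerate minimum with $U>0$, the bound holds for all $t\ge0$.}
\end{quote}

For a constant kernel, the locked configuration is the de Sitter fixed point studied in \cite{MLO,GO}. Equation \eqref{eq:locking} extends this picture to a rolling field.

\subsection{Dependence on the truncation}\label{sec:variational}

Assumptions A2 and A3 take the place of the components of \eqref{eq:pde} transverse to the packet. We have not derived them from those components. It is therefore useful to ask whether general potentials can also be matched without these assumptions.

The standard alternative is the time-dependent variational principle \cite{KS}. We move the center of the packet into the reduced wavefunction, $F=\ee^{\ii\pt\chi}\rho(\chi)\,g(\psi-q(\chi))$, and vary both $\rho$ and $q$. The intensive field is now $q$. We also allow the left-hand side of \eqref{eq:pde} to be multiplied by an even function $A(\hat\pi)$, as it is for a general kinetic kernel of Sec.\ \ref{sec:review}. We normalize $\langle g,Ag\rangle=1$, take $\mu^2=3\pi G$, and keep only the pseudotensorial term $l=5$. The Lagrangian then reduces to
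\begin{equation}\label{eq:lagrangian}
L=\rho'^2+a\,\rho^2q'^2+3\pi G\rho^2+\tfrac13w_5(q)\,\rho^6\,,\qquad a\equiv\langle g,\hat\pi^2A(\hat\pi)g\rangle\,,
\end{equation}
where the term in $\rho'q'$ vanishes by parity. Its $q$-equation and its conserved energy are
\begin{equation}\label{eq:varEOM}
(2a\rho^2q')'=\tfrac13\rho^6\,w_{5,q}\,,\qquad\En=\rho'^2+a\rho^2q'^2-3\pi G\rho^2-\tfrac13w_5\rho^6\,.
\end{equation}

For $A=1$ we have $a>0$, and the field contributes to the expansion rate with negative kinetic energy. The two truncations are thus inequivalent, and they call for different kinetic kernels. Here we choose $a=-3\pi G/2$. This is possible with a sign-changing function $A=\alpha_0+\alpha_1\ee^{-\hat\pi^2/\nu^2}$: the determinant of the two linear conditions on $\alpha_0,\alpha_1$ is the covariance of $\hat\pi^2$ and $\ee^{-\hat\pi^2/\nu^2}$, which is strictly negative. Writing $w_5=18\pi Gv^2W/\Pc^2$ and setting $\En=0$, equations \eqref{eq:varEOM} become
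\begin{equation}\label{eq:variational}
\tfrac12\ddot q+3H\dot q+W_{,q}=0\,,\qquad H^2=\frac{8\pi G}{3}\left(\frac{\dot\chi^2}{2}+\frac{\dot q^2}{4}+W\right).
\end{equation}

For $W=U$ these differ from the classical equations only in the coefficients of $\ddot q$ and $\dot q^2$. They give the usual slow-roll equations for any potential. An exact matching is also possible, in the spirit of potential reconstruction \cite{EM}. Take any potential $U$ and any classical solution $\psi(t)$, on a compact interval where $\dot\psi\neq0$ and $H\neq0$. Regard $\dot\psi$ as a function of $\psi$ and set
\begin{equation}
W=U+\tfrac14\dot\psi^2\,,\qquad\text{so that}\qquad W_{,\psi}=U_{,\psi}+\tfrac12\ddot\psi\,.
\end{equation}
For $q=\psi(t)$, equations \eqref{eq:variational} are then the classical Klein--Gordon and Friedmann equations. The $\rho$-equation follows by differentiating $\En$, since $\rho'\neq0$. So this truncation also reproduces any potential with constant $G$. The result is weaker than that of Sec.\ \ref{sec:PT}, because the kernel now depends on the chosen solution.

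\section{Conclusions and discussion}\label{sec:conclusion}

We have studied GFT condensates coupled to a self-interacting scalar field, letting the peak of the condensate move in the matter phase space at constant GFT energy. For pseudotensorial interactions of order six, one kernel, linear in the potential, reproduces all solutions of the flat Friedmann and Klein--Gordon equations. The quantum corrections affect only the Friedmann equation. For non-negative potentials they are bounded by \eqref{eq:error}, and for $Q\neq0$ they replace the singularity by a single bounce. For pseudosimplicial interactions the classical dynamics is recovered when the phase is locked, with the error \eqref{eq:locking}.

These results extend those of \cite{LM} from weak to arbitrary interactions, from late times to the whole history, and from special to general potentials. They confirm the order of the interaction and the normalization of the kernel found there. They also show that neither the induced mass nor the running of $G$ is required. In particular, the plateau potentials favored by observations \cite{PlanckInflation} can be realized with constant $G$, in the potential-dominated regime and after a bounce.

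The main limitation is one that we share with \cite{LM}: only finitely many components of the mean-field equation are imposed. We do not claim that our histories approximate solutions of the unprojected equation \eqref{eq:pde}. Sec.\ \ref{sec:variational} shows that the kernels needed for the matching depend on the truncation, although the freedom to choose the potential is present in both truncations we considered. We have also not estimated quantum corrections to the mean field at strong coupling. Finally, as in earlier work, the matched kernels depend on parameters of the state, here $\Pc$ and $\nu$.

Deriving A2 and A3 from a controlled approximation is thus the most important open problem. It would also be interesting to add the matter reference frame of \cite{MO2,DGLO}, and to study perturbations on the inflating backgrounds obtained here.

\appendix

\section{Cancellation of the induced mass}\label{a:mass}

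Here we work entirely in the scheme of \cite{LM}, and use neither moving labels nor A3. The reduced wavefunction depends on a fixed peak momentum $k$, and the scalar field is identified with $\Psi=N\,\partial_k\theta$. We take a constant pseudotensorial coupling $\tilde\Lambda$ with $l=5$, for which \cite{LM} finds at first order
\begin{equation}\label{eq:LMmass}
\delta\Psi''=\tfrac43\,\tilde\Lambda\,\bar N^2\,\bar\psi\,.
\end{equation}
In this appendix a bar denotes the free solution.

As in \cite{LM}, we work at late times and drop the terms of relative order $\En/N$ and $Q^2/N^2$ in the modulus equation. The two conservation laws then read
\begin{equation}
\left[(1/N)'\right]^2=\frac{4\mu^2}{N^2}+\frac{4\tilde\Lambda}{3}\,,\qquad\theta'=\pt+\frac QN\,,
\end{equation}
where $\mu$ and $Q$ depend on $k$. Define $\bar N=\alpha(k)\,\ee^{2\mu\chi}$, $\kappa=\tilde\Lambda/(12\mu^2)$ and $b=Q/(2\mu)$. Direct substitution shows that the solution, to all orders in $\tilde\Lambda$, is
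\begin{equation}\label{eq:exact}
\frac1N=\frac1{\bar N}-\kappa\bar N\,,\qquad\theta=\pt\chi-b\left(\frac1{\bar N}+\kappa\bar N\right)+c\,.
\end{equation}
As in \cite{MO2,LM}, we remove the extensive part of $\Psi$ by taking $\partial_kc=0$. The free value of the observable is $\bar\psi=b\,\partial_k\ln\bar N-\partial_kb$, which is linear in $\chi$ with slope $Q\,\partial_k\mu/\mu$. Differentiating \eqref{eq:exact} gives
\begin{equation}
\partial_k\theta=\bar\psi\left(\frac1{\bar N}-\kappa\bar N\right)-\bar N\left(2\kappa\,\partial_kb+b\,\partial_k\kappa\right),
\end{equation}
and therefore
\begin{equation}\label{eq:Psi}
\Psi=\bar\psi-\frac{N\bar N}{b}\,\partial_k(\kappa b^2)\,,\qquad\kappa b^2=\frac{\tilde\Lambda\,Q^2}{48\mu^4}\,.
\end{equation}
The correction contains no term proportional to $\bar\psi$, whatever the function $Q(k)$.

The remaining correction vanishes as well. The background matching requires $\bar\psi'=k/\Pc$, that is, $Q=\mu^2k/(\Pc\,\mu\,\partial_k\mu)$. Both for $\mu^2\propto1+k^2/\Pc^2$ and for its large-$k$ form $\mu\propto k$, the product $\mu\,\partial_k\mu$ is proportional to $k$. Hence $Q\propto\mu^2$, in agreement with \cite{MO2,DGLO}, and $\kappa b^2$ does not depend on $k$. We conclude that
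\begin{equation}
\Psi=\bar\psi\,,\qquad\Psi'=k/\Pc\,,\qquad\Psi''=0\,,
\end{equation}
to all orders in $\tilde\Lambda$. This is the classical behavior of a massless field in the presence of a cosmological constant.

The origin of \eqref{eq:LMmass} can be read from \eqref{eq:exact}. At first order, $\delta N=\kappa\bar N^3$ and $\delta\theta=-\kappa b\bar N$. The first gives $\delta N\,\partial_k\bar\theta=\kappa\bar N^2\bar\psi$, whose second derivative at large $\chi$ is $16\mu^2\kappa\bar N^2\bar\psi$. This is exactly \eqref{eq:LMmass}. The second gives $\bar N\,\partial_k\delta\theta=-\kappa\bar N^2\bar\psi$, which cancels it. In \cite{LM}, $\delta\theta$ is constant because the terms proportional to $Q$ are dropped from the first-order phase equation. These terms are small, but $\Psi$ is itself linear in $Q$, so they must be kept.

For a non-constant kernel, \cite{LM} replaces $\tilde\Lambda$ by $\tilde\Lambda+\mathcal V$, with $\mathcal V$ proportional to the potential, and neglects derivatives of $\mathcal V$. In that approximation the same cancellation removes the term $\mathcal V\bar\psi$, from which the Gaussian potential was deduced.

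\section{Global properties of the solutions}\label{a:global}

\subsection{Bounce and completeness}\label{a:bounce}

Let $U\ge0$ be $C^2$ and $Q\neq0$. Equations \eqref{eq:modulus} and \eqref{eq:KG} define a locally Lipschitz system for $(\rho,\rho',\psi,\psi')$ on $\rho>0$, which is invariant under $\chi\to-\chi$. By \eqref{eq:modulus} we have $\rho''\ge3\pi G\rho>0$, so $\rho'$ vanishes at most once.

\paragraph{Existence of the bounce.}
Define $h=\frac12(1+\psi'^2)+V^2U/\Pc^2$. Equations \eqref{eq:KG} and \eqref{eq:energy} give
\begin{equation}
h'=\frac{2VV'U}{\Pc^2}\,,\qquad\rho'^2+\frac{Q^2}{\rho^2}=\En+6\pi G\,h\,\rho^2\,.
\end{equation}
If $\rho'=0$ initially there is nothing to prove. Otherwise, by time reversal, we may assume $\rho'<0$ initially. As long as $\rho'<0$, both $h$ and $\rho$ are positive and non-increasing, so $\rho'^2+Q^2/\rho^2$ is non-increasing too. It follows that $\rho\ge\rho_{\min}>0$, that $\rho'$ is bounded, and that $|\psi'|\le\sqrt{2h}$ is bounded. The solution therefore cannot cease to exist at finite $\chi$ while it contracts. Since $\rho''\ge3\pi G\rho_{\min}$, the derivative $\rho'$ reaches zero at a finite clock time. We denote the values at this bounce by a subscript $b$.

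\paragraph{Completeness.}
The Klein--Gordon and clock equations give $\dot\varrho=-3H(\dot\chi^2+\dot\psi^2)$. Since $H<0$ before the bounce and $H>0$ after it, we have $\varrho\le\varrho_b$ and $V\ge V_b$ at all times. Then $\dot\psi^2\le2\varrho_b$, and by \eqref{eq:proper}
\begin{equation}
H^2\le\frac{8\pi G}{3}\varrho_b+\frac{4\Pc^2\,v\,|\En|}{9V_b^3}\,.
\end{equation}
On any bounded interval of $t$ the variables $(V,H,\psi,\dot\psi)$ thus remain in a compact set with $V>0$, so the solution exists for all $t\in\mathbb R$.

Along a causal geodesic, the affine parameter satisfies $\diff\lambda=\diff t/\sqrt{e+P^2V^{-2/3}}$. Here $P$ is a constant, $e=1$ for timelike geodesics and $e=0$ for null ones. Since $V\ge V_b$, the parameter $\lambda$ is unbounded in both directions.

\subsection{Phase locking}\label{a:locking}

Let $x=(\psi,\dot\psi)$ and $\xi=(\theta,\dot\theta,\dot\chi)$, and define $H_0(x)=[\frac{8\pi G}{3}(\frac12\dot\psi^2+U)]^{1/2}$. The classical orbit on $[0,T]$ is compact and has $H_0>0$. In a neighborhood of it, and for small $\xi$, the positive root of \eqref{eq:PSF} is $H=H_0(x)+\mathcal O(|\xi|^2)$. Equations \eqref{eq:PSsystem} then take the form
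\begin{equation}
\dot x=X(x)+\mathcal O(|\xi|^2)\,,\qquad\dot\xi=B(x)\,\xi+\mathcal O(|\xi|^3)\,,
\end{equation}
where $X$ is the classical vector field, which is $C^1$, and
\begin{equation}
B(x)=\begin{pmatrix}0&1&0\\-108\pi G\,U&-6H_0&3\pt H_0\\0&0&-3H_0\end{pmatrix}.
\end{equation}
Gr\"onwall's inequality gives first $|\xi|\le C_1\delta$ and then $|x-x_{\rm cl}|\le C_2\delta^2$, for as long as $t\le T$ and the solution stays in the neighborhood. For small $\delta$ these bounds keep it there on all of $[0,T]$. The expansion of $H$ then gives \eqref{eq:locking}.

Suppose now that $x_{\rm cl}(t)\to x_*=(\psi_*,0)$, where $\psi_*$ is a minimum with $U>0$ and $U_{,\psi\psi}>0$. Let $H_*=H_0(x_*)$, so that $108\pi G\,U(\psi_*)=\frac{81}{2}H_*^2$. The eigenvalues of $B(x_*)$ are
\begin{equation}
-3H_*\,,\qquad\left(-3\pm\ii\sqrt{63/2}\right)H_*\,,
\end{equation}
and the complex pair agrees with the exponents found for constant kernels in \cite{MLO,GO}. The eigenvalues $s$ of the Jacobian of $X$ at $x_*$ solve $s^2+3H_*s+U_{,\psi\psi}(\psi_*)=0$. All five have negative real part.

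By Lyapunov's theorem there are Euclidean norms for $x$ and $\xi$, and constants $\gamma,C_3>0$, such that in a small ball around $(x_*,0)$
\begin{equation}
\frac{\diff}{\diff t}|\xi|\le-\gamma|\xi|\,,\qquad\frac{\diff}{\diff t}|x-x_{\rm cl}|\le-\gamma|x-x_{\rm cl}|+C_3|\xi|^2\,.
\end{equation}
Choose $T$ such that the classical solution stays in the ball of half the radius for $t\ge T$, and apply the finite-time estimate up to $T$. For small $\delta$, the two inequalities then keep the solution in the ball, with $|\xi|=\mathcal O(\delta)$ and $|x-x_{\rm cl}|=\mathcal O(\delta^2)$ for all $t\ge T$. This proves \eqref{eq:locking} for all $t\ge0$.

\end{document}
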